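\documentclass[pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Perfect state transfer in spin-1/2 chains with all node interactions: Existence and optimal transfer time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quantum state transfer along a spin-1/2 chain in which every pair of nodes is coupled by the dipole-dipole interaction, or by another power law $r^{-\alpha}$. We prove that for every number of nodes $N$ there are node positions and static Larmor frequencies giving end-to-end transfer with probability exactly one, in a time at most $\pi(N-1)$ at unit minimal distance. This holds for both the XY and XXZ Hamiltonians, and the whole single-excitation state is mirrored. For the XY Hamiltonian, a zigzag dipolar chain needs no Larmor frequencies at all. We also find the asymptotically shortest mirroring time at a given peak density of nodes for all $\alpha\ge1$. It equals $4\pi N/(7\zeta(3))$ for dipoles and $\pi N/\ln N$ for $\alpha=1$.
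\end{abstract}

\maketitle

\section{Introduction}

A spin chain can carry a qubit between its ends without time-dependent control \cite{Bose}. If only nearest neighbors (NN) interact, perfect state transfer (PST) can be arranged for any number of nodes $N$ \cite{CDEL,ACDE,KS}, and its shortest time is known \cite{Yung}. Dipolar spins, however, interact at all distances, and the $N-1$ gaps between them fix all the coupling constants. Transfer along the homogeneous dipolar chain is imperfect and slow \cite{AFB,GKMT}.

Fel'dman, Kuznetsova and Zenchuk \cite{FKZ} compared the weak end bonds method (WEBM) with the end Larmor frequencies method (ELFM). They diagonalized the NN XY Hamiltonian for a combination of the two methods and obtained PST for $N=4$. All node interactions were treated numerically for $N=10$, with transfer probabilities between $0.971$ and $0.995$. Numerical optimization near the ends gives high, though not perfect, fidelity in longer chains as well \cite{Faria}.

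Kay \cite{Kay} formulated PST with all node interactions as an inverse eigenvalue problem for the positions and Larmor frequencies, and proposed an iterative algorithm; see also ref.~\cite{KNJ}. His argument for solvability requires the remote couplings to be smaller than the level spacing. This fails in long chains, where the level spacing is $O(1/N)$ and the remote couplings do not decrease with $N$. Recently Nelmes, D'Amico and Spiller \cite{NDS} solved the problem numerically for $N\le100$ and couplings $r^{-\alpha}$ with $\alpha=1,3,6$. They observed a speed-up over NN chains and discussed the corresponding speed limits. Solutions for all $N$ are known in special cases: a model with separately designed next-to-nearest couplings \cite{CVZ}, and $\alpha=2$, where the zeros of Hermite polynomials give an equidistant spectrum \cite{ABCOP,Frahm}. To our knowledge, it has not been proved that dipolar chains with PST exist for all $N$, or that their transfer time can be linear in $N$.

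We solve the following problems.
\begin{enumerate}
\item
Prove that the inverse eigenvalue problem has a solution for every $N$, every $\alpha>0$ and every simple spectrum. This gives PST in a time $O(N)$ with no coupling neglected.
\item
Find the shortest time of mirror inversion of a long chain with a given peak density of nodes, including the constant factor.
\end{enumerate}

Sec.~\ref{dyn} fixes the notation. The existence of chains with PST is proved in Sec.~\ref{exist}. The transfer time is studied in Sec.~\ref{time}, which ends with a comparison with ref.~\cite{FKZ}. The results are collected in Sec.~\ref{concl}.

\section{Dynamics of a single excitation}
\label{dyn}

Let $N\ge2$ nodes have dimensionless coordinates $x_1<\dots<x_N$, and let $L=x_N-x_1$. The coupling constants are $d_{ij}=|x_i-x_j|^{-\alpha}$, with $\alpha=3$ for dipoles. The time $\tau$ is measured in units of the inverse coupling constant at unit distance. The Hamiltonians are
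\begin{align}
{\cal H}_{XY}&=\sum_{i<j}d_{ij}(I_{i,x}I_{j,x}+I_{i,y}I_{j,y})+\sum_i\omega_iI_{i,z},\\
{\cal H}_{XXZ}&={\cal H}_{XY}-2\sum_{i<j}d_{ij}I_{i,z}I_{j,z},
\end{align}
where $\omega_i$ are the Larmor frequencies. We count energy from the state with all $I_{i,z}=-1/2$, and denote by $|n\rangle$ the state in which only spin $n$ is flipped. Either Hamiltonian acts on these states as a matrix $D/2$ with $D_{ij}=d_{ij}$ for $i\ne j$ and $D_{nn}=h_n$, where
\begin{equation}\label{h}
h_n=2\omega_n\quad(XY),\qquad h_n=2\omega_n+2\sum_{i\neq n}d_{in}\quad(XXZ).
\end{equation}
Any diagonal $h_n$ can be realized in both models. This is the equivalence noted in ref.~\cite{FKZ}, and it lets us treat the two models together.

Put $f_{nm}(\tau)=\langle m|e^{-iD\tau/2}|n\rangle$ and $P(\tau)=|f_{1N}(\tau)|^2$. PST at time $T$ means $P(T)=1$. {\it Mirror inversion} is the stronger property that $|f_{n,N+1-n}(T)|=1$ for all $n$. Multiplying all distances by $\sigma$ and all $h_n$ by $\sigma^{-\alpha}$ preserves both properties and multiplies $T$ by $\sigma^\alpha$. We call this rescaling.

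Define the matrices $R$ and $S$ by $R|n\rangle=|N+1-n\rangle$ and $S|n\rangle=(-1)^n|n\rangle$. A real symmetric matrix commuting with $R$ has the {\it alternating spectrum} $\lambda_1>\dots>\lambda_N$ if these are its eigenvalues and the eigenvectors satisfy $Ru_j=(-1)^{j-1}u_j$. If $D$ has the alternating spectrum
\begin{equation}\label{equi}
\lambda_j=\Lambda\,\frac{N+1-2j}{N-1},\qquad \Lambda>0,
\end{equation}
then, as in NN chains \cite{ACDE,KS},
\begin{equation}\label{T}
e^{-iDT/2}=e^{-i\Lambda T/2}R\qquad\mbox{at}\qquad T=\frac{\pi(N-1)}{\Lambda}.
\end{equation}
Indeed, $e^{-i\lambda_jT/2}=e^{-i\Lambda T/2}(-1)^{j-1}$. The common phase is removed by a homogeneous field \cite{Bose}, so an arbitrary qubit is transferred with unit fidelity.

\section{The existence of perfect state transfer with all node interactions}
\label{exist}

\subsection{The inverse eigenvalue problem}

We describe a symmetric chain by $p=(h,b)$, where $h_n=h_{N+1-n}$ are real and $b_k=b_{N-k}>0$ are the NN couplings. There are $\lceil N/2\rceil+\lfloor N/2\rfloor=N$ independent parameters. Write
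\begin{equation}
D=J(p)+W(b),
\end{equation}
where $J(p)$ is the tridiagonal matrix with diagonal $h$ and off-diagonal $b$, and $W$ contains the remote couplings. We assume only that $W(b)$ is real, symmetric and continuous in $b$, that it commutes with $R$, and that
\begin{equation}\label{W}
W_{ij}=0\quad(|i-j|\le1),\qquad |W_{ij}(b)|\le\min_{i\le k<j}b_k\quad(j\ge i+2).
\end{equation}
For a power law, $x_{k+1}-x_k=b_k^{-1/\alpha}$ and $W_{ij}=\big(\sum_{k=i}^{j-1}b_k^{-1/\alpha}\big)^{-\alpha}$, so these assumptions hold for all $\alpha>0$. They also hold if the interaction is truncated after any number of neighbors. Note that $W$ need not be small.

\medskip\noindent
{\bf Statement 1.} {\it For any real numbers $\lambda_1>\dots>\lambda_N$ there is a $p$ such that $J(p)+W(b)$ has the alternating spectrum $\lambda_1,\dots,\lambda_N$.}
\medskip

The proof rests on two known facts.

(a) The spectrum of $J(p)$ is simple and alternating, and every sequence $\lambda_1>\dots>\lambda_N$ is the spectrum of $J(p)$ for exactly one $p$ \cite{Hoch,Hald,BG,CB}.

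(b) Let $\Omega\subset\mathbb R^m$ be bounded and open. Let $F_s:\overline\Omega\to\mathbb R^m$ be jointly continuous in $s\in[0,1]$ and its argument, with $y\notin F_s(\partial\Omega)$ for all $s$. If $F_0$ is one-to-one and $y\in F_0(\Omega)$, then $y\in F_1(\Omega)$. This is because the Brouwer degree equals $\pm1$ for $F_0$ and does not depend on $s$ \cite{Lloyd}.

Topological degree has been applied to other inverse eigenvalue problems, notably by Landau to Toeplitz matrices with alternating spectra \cite{Landau}; see also ref.~\cite{Fried}. What makes it applicable here is the lower bound (\ref{apriori}) below.

Switch on the remote couplings gradually:
\begin{equation}
D_s(p)=J(p)+sW(b),\qquad 0\le s\le1.
\end{equation}
Let $\mu^+_1\ge\mu^+_2\ge\dots$ be the $\lceil N/2\rceil$ eigenvalues of $D_s$ on the subspace $R=1$. Let $\mu^-_1\ge\mu^-_2\ge\dots$ be its $\lfloor N/2\rfloor$ eigenvalues on the subspace $R=-1$. Set
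\begin{equation}
F_s(p)=(\mu^+_1,\mu^-_1,\mu^+_2,\mu^-_2,\dots)\in\mathbb R^N.
\end{equation}
This map is jointly continuous, also at level crossings. The equation $F_s(p)=\lambda$ says precisely that $D_s(p)$ has the alternating spectrum $\lambda$. By (a), $F_0$ is one-to-one and takes the value $\lambda$.

Put $\Lambda=\max_j|\lambda_j|$ and $g=\min_j(\lambda_j-\lambda_{j+1})$. We show that every solution of $F_s(p)=\lambda$, for any $s\in[0,1]$, satisfies
\begin{equation}\label{apriori}
|h_n|\le\Lambda,\qquad \frac{g}{2N}\le b_k\le\Lambda.
\end{equation}
The upper bounds hold because no matrix element exceeds the operator norm $\|D_s\|=\Lambda$.

For the lower bound we may take $k\le N/2$. Let $D'$ be obtained from $D_s$ by deleting all couplings between nodes $i<j$ with $i\le k<j$ or $i\le N-k<j$. By (\ref{W}), each deleted element has modulus at most $b_k=b_{N-k}$. Hence $\|D_s-D'\|\le Nb_k$. In $D'$ the first $k$ nodes and the last $k$ nodes form two isolated blocks. These blocks are mirror images of each other, so $D'$ has a repeated eigenvalue. By Weyl's inequality, corresponding ordered eigenvalues of $D_s$ and $D'$ differ by at most $Nb_k$. Therefore $g\le2Nb_k$, which proves (\ref{apriori}).

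Thus no solution lies on the boundary of the box
$$\Omega=\{p:\ |h_n|<2\Lambda,\ \ g/(4N)<b_k<2\Lambda\},$$
and the solution for $s=0$ lies inside it. By (b), the equation $F_1(p)=\lambda$ has a solution. Statement 1 is proved.

\subsection{The straight chain}

Apply Statement 1 to the spectrum (\ref{equi}), and rescale the resulting chain so that its smallest gap equals one. Then $1=\max_kb_k\le\Lambda$, and (\ref{T}) gives the following result.

\medskip\noindent
{\bf Statement 2.} {\it For every $N\ge2$ and $\alpha>0$, and for either Hamiltonian, there is a symmetric chain with unit minimal distance and all couplings $|x_i-x_j|^{-\alpha}$ present which has mirror inversion, and hence PST, at a time}
\begin{equation}\label{upper1}
T\le\pi(N-1).
\end{equation}

We will see in Sec.~\ref{time} that for dipoles this chain has length $O(N)$ and that its Larmor frequencies are bounded independently of $N$.

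\subsection{The zigzag chain with zero Larmor frequencies}

The difficulty of producing an inhomogeneous field was pointed out in ref.~\cite{FKZ}. For the dipolar XY Hamiltonian such a field can be avoided. We first show that {\it if $W_{ij}=0$ for even $i-j$, and $\lambda_j=-\lambda_{N+1-j}$, then Statement 1 holds with $h=0$.}

For $h=0$ we have $SD_sS=-D_s$. Since $SR=(-1)^{N+1}RS$, the matrix $S$ exchanges the subspaces $R=\pm1$ for even $N$ and preserves them for odd $N$. In both cases the components of $F_s(0,b)$ with numbers $j$ and $N+1-j$ are opposite. The equation $F_s(0,b)=\lambda$ therefore reduces to its first $\lfloor N/2\rfloor$ components, and there are as many unknowns $b_k$.

At $s=0$ the reduced map is one-to-one by (a). It also takes the required value. Indeed, the matrix $J$ with spectrum $\lambda$ coincides with $-SJS$ by the uniqueness in (a), so its diagonal vanishes. The bounds (\ref{apriori}) are unchanged, and (b) gives a solution at $s=1$.

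Such a matrix $W$ arises from the angular dependence of the dipolar coupling,
$$d_{ij}=\frac{1-3\cos^2\theta_{ij}}{r_{ij}^3},$$
where $\theta_{ij}$ is the angle between the field and the vector joining the nodes. (Transfer along dipolar zigzag chains was studied in ref.~\cite{FZ}, and magic-angle cancellation of couplings was used, for example, in ref.~\cite{GK}.) Let $\mathbf e$ be a unit vector at the magic angle to the field, $\cos^2\theta=1/3$. Let $\mathbf e'$ be a unit vector orthogonal to both $\mathbf e$ and the field. Place the even nodes at $x_n\mathbf e$ and the odd nodes at $x_n\mathbf e+\mathbf e'$. Then $d_{ij}=0$ for even $i-j$, while for odd $i-j$
\begin{equation}
d_{ij}=\varphi(|x_i-x_j|),\qquad\varphi(x)=(1+x^2)^{-5/2}.
\end{equation}

Take $\Lambda=\varphi(1/2)$ in (\ref{equi}), and put $a(b)=\varphi^{-1}(\min(b,\Lambda))\ge1/2$. Define $W_{ij}=\varphi\big(\sum_{k=i}^{j-1}a(b_k)\big)$ for odd $j-i\ge3$, and $W_{ij}=0$ for all other $j\ge i$. Since $\varphi$ decreases, (\ref{W}) holds. The solution has $b_k\le\Lambda$, so $b_k=\varphi(a(b_k))$ and it describes an actual chain with $x_{k+1}-x_k=a(b_k)$. All distances between its nodes are at least one.

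Thus {\it for every $N$ there is a dipolar XY zigzag chain with zero Larmor frequencies and mirror inversion at $T=(5/4)^{5/2}\pi(N-1)$.}

\subsection{The four-node chain}

For $N=4$ a general symmetric straight chain is exactly the combination of WEBM and ELFM, and the equations can be written out. Take $\alpha=3$ and gaps $\xi,1,\xi$. Then $d_{12}=\xi^{-3}$, $d_{13}=(1+\xi)^{-3}$ and $d_{14}=(1+2\xi)^{-3}$. The blocks of $D$ with $R=\pm1$ are
\begin{equation}
D^\pm=\begin{pmatrix}h_1\pm d_{14}&d_{12}\pm d_{13}\\ d_{12}\pm d_{13}&h_2\pm1\end{pmatrix}.
\end{equation}
We need the eigenvalues $\Lambda,-\Lambda/3$ for $D^+$ and $\Lambda/3,-\Lambda$ for $D^-$. The traces give $h_2=-h_1$ and $2\Lambda/3=1+d_{14}$. With $q=(1-d_{14})/2$, the level splittings give
\begin{equation}
h_1=\frac{d_{12}d_{13}}{q},\qquad h_1^2+q^2+d_{12}^2+d_{13}^2=(1+d_{14})^2.
\end{equation}
At $\xi=1$ the left side of the last equation exceeds $1+(13/27)^2$, which is larger than the right side $(28/27)^2$. As $\xi\to\infty$ the two sides tend to $1/4$ and $1$. Hence there is a root $\xi>1$, and PST occurs at $T=2\pi/(1+d_{14})$. This is below the NN limit $2\pi$ \cite{Yung}.

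\section{The transfer time}
\label{time}

In this section the chains are straight. The lower bounds hold for arbitrary Larmor frequencies and assume no symmetry.

\subsection{Transfer over a given distance}

Let $\alpha>2$, and let all gaps be at least one. We use the standard velocity bound for the position operator $X={\rm diag}(x_1,\dots,x_N)$:
\begin{equation}
\Big|\frac{d\langle X\rangle}{d\tau}\Big|\le\frac12\|[D,X]\|\le\frac12\max_i\sum_{j\ne i}|x_i-x_j|^{1-\alpha}\le\zeta(\alpha-1).
\end{equation}
Any end-to-end PST thus requires $T\ge L/\zeta(\alpha-1)$. The dipolar chain of Statement 2 therefore satisfies
\begin{equation}\label{TL}
\frac{6L}{\pi^2}\le T\le\pi L,\qquad N-1\le L\le\frac{\pi^3}{6}(N-1).
\end{equation}
Its transfer time is linear in the distance, and this order cannot be improved.

\subsection{Transfer of excitations through a cut}

Mirror inversion carries all the states on one side of a cut to the other side. This gives a sharper bound.

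\medskip\noindent
{\bf Statement 3.} {\it Let $\alpha>0$, and let a chain have mirror inversion at time $T$. If $x_k<c<x_{k+1}$, then}
\begin{equation}\label{cut}
T\,V(c)\ge2\pi\min(k,N-k),\qquad V(c)=\sum_{j=1}^N\big(2|x_j-c|\big)^{-\alpha}.
\end{equation}

Cut arguments for chain reversal appear in ref.~\cite{Bapat}. The first step below is a form of the triangle inequality for sums of principal angles \cite{QZL}.

By reflection we may assume $k\le N/2$. Let $\Pi$ and $\Pi'$ project onto the first and the last $k$ nodes, and put $Z=1-2\Pi$. Consider the unitary matrix
\begin{equation}
G(\tau)=Ze^{-iD\tau/2}Ze^{iD\tau/2}=e^{-iZDZ\tau/2}e^{iD\tau/2}.
\end{equation}
We have $G(0)=1$. Mirror inversion gives $G(T)=(1-2\Pi)(1-2\Pi')$, which has the eigenvalue $-1$ with multiplicity $2k$.

Let $C$ be the block $(D_{ij})_{i\le k<j}$, and let $\|\cdot\|_1$ be the trace norm. The matrix $D-ZDZ$ consists of the off-diagonal blocks $2C$ and $2C^T$. Hence
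$$\|G'(\tau)\|_1=\tfrac12\|D-ZDZ\|_1=2\|C\|_1.$$
An analytic family of unitary matrices has analytic eigenvalues $e^{i\theta_j(\tau)}$ and an analytic orthonormal basis of eigenvectors $v_j(\tau)$ \cite{Kato}. Choose $\theta_j(0)=0$. Then
$$\sum_j|\theta_j'|=\sum_j|\langle v_j|G'|v_j\rangle|\le\|G'\|_1.$$
At $\tau=T$ there are $2k$ phases of modulus at least $\pi$. Consequently
\begin{equation}\label{flux}
T\,\|C\|_1\ge\pi k.
\end{equation}

To estimate the norm, put $y_j=|x_j-c|$. Then
\begin{equation}
C_{ij}=(y_i+y_j)^{-\alpha}=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-ty_i}e^{-ty_j}\,dt.
\end{equation}
The rank-one matrix $(e^{-ty_i}e^{-ty_j})_{i\le k<j}$ has trace norm at most $\frac12\sum_{j=1}^Ne^{-2ty_j}$. Integration gives $\|C\|_1\le V(c)/2$, which proves (\ref{cut}).

Now suppose that all gaps are at least one, and take $c$ in the middle of the gap $k=\lfloor N/2\rfloor$. Then $V(c)\le2K_N$, and
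\begin{equation}\label{lower1}
T\ge\frac{\pi\lfloor N/2\rfloor}{K_N},\qquad K_N=\sum_{j=1}^{\lceil N/2\rceil}(2j-1)^{-\alpha}.
\end{equation}
For symmetric chains, bounds of this kind also follow from the spectral argument of Yung \cite{Yung}, which was adapted to power laws in ref.~\cite{NDS}. We claim no priority for (\ref{lower1}); below we need the freedom to choose $c$ in (\ref{cut}).

For $\alpha>1$ the sum $K_N$ increases to $K=(1-2^{-\alpha})\zeta(\alpha)$. For $\alpha=1$ it equals $\frac12\ln N+O(1)$. Comparing (\ref{lower1}) with (\ref{T}), we find that the chain of Statement 2 has $|h_n|\le\Lambda\le2K_N$. By (\ref{h}), for $\alpha>1$ its Larmor frequencies satisfy
\begin{equation}
|\omega_n|\le K\quad(XY),\qquad|\omega_n|\le K+2\zeta(\alpha)\quad(XXZ).
\end{equation}

\subsection{The shortest time at a given density of nodes}

Any chain becomes faster when compressed, so a scale must be fixed. We fix the peak density of nodes, measured over $w$ consecutive gaps:
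\begin{equation}\label{dens}
x_{i+w}-x_i\ge w,\qquad i=1,\dots,N-w.
\end{equation}
The case $w=1$ is the condition on the minimal distance used above. Let $T_w(N)$ be the infimum of the mirror inversion times over all chains satisfying (\ref{dens}) and all Larmor frequencies.

\medskip\noindent
{\bf Statement 4.} {\it Let $\alpha\ge1$. Let $w=w(N)\to\infty$ with $w/N\to0$. If $\alpha=1$, assume also that $\ln w/\ln N\to1$. Then}
\begin{equation}\label{sharp}
T_w(N)=\big(1+o(1)\big)\frac{\pi N}{2K_N}.
\end{equation}
{\it Every sequence of chains with the alternating spectrum (\ref{equi}), rescaled so that $\min_i(x_{i+w}-x_i)=w$, attains this value.}
\medskip

{\it Upper bound.} Such chains exist by Statement 1. Take one, and choose $w+1$ consecutive nodes spanning the length $w$. Let $u$ be the unit vector with equal components on these nodes and zero components elsewhere. The spectrum of $D$ lies in $[-\Lambda,\Lambda]$, so
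\begin{equation}\label{test}
2\Lambda\ge\langle u|D|u\rangle-\langle Su|D|Su\rangle=\frac4{w+1}\sum_{m\ {\rm odd}}\ \sum_i(x_{i+m}-x_i)^{-\alpha}.
\end{equation}
The sums run over pairs of the chosen nodes. The unknown diagonal of $D$ has cancelled.

For a given $m\le w$ there are $w+1-m$ distances $x_{i+m}-x_i$. Their sum is at most $mw$, because each gap is covered at most $m$ times. Since $r^{-\alpha}$ is convex and decreasing, the inner sum in (\ref{test}) is at least $(w+1-m)^{1+\alpha}(mw)^{-\alpha}$. Using (\ref{T}), we obtain for every $1\le w\le N-1$
\begin{equation}\label{upperw}
T\le\frac{\pi(N-1)}{2\kappa_w},\qquad
\kappa_w=\sum_{m\le w,\ m\ {\rm odd}}\frac1{m^\alpha}\,\frac{(w+1-m)^{1+\alpha}}{(w+1)\,w^\alpha}.
\end{equation}

The last fraction is at most one and tends to one for fixed $m$. Thus $\kappa_w\to K$ if $\alpha>1$. If $\alpha=1$, the terms with $m\le\varepsilon w$ give $\kappa_w\ge(1-\varepsilon)^2\big(\frac12\ln w+O(1)\big)$ for any fixed $0<\varepsilon<1$. In both cases $\kappa_w\ge(1-o(1))K_N$, as required.

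{\it Lower bound.} Condition (\ref{dens}) allows the nodes to form tight groups, so $V$ may be large at the central cut. To find a suitable cut we use the following theorem of Hardin, Kendall and Saff \cite{HKS}. Let $f$ be a nonnegative, nonincreasing, convex function of the arc distance on a circle, with $f(0)=f(0+)\le\infty$. For any $n$ points $z_j$ of the circle, not necessarily distinct, $\min_z\sum_jf({\rm dist}(z,z_j))$ does not exceed its value for $n$ equally spaced points.

Consider any chain satisfying (\ref{dens}). Put
$$M=\lfloor\sqrt{N/w}\rfloor,\qquad\ell=Mw,\qquad i_0=\lfloor(N-\ell)/2\rfloor.$$
Then $M\to\infty$ and $\ell=o(N)$. Call a node {\it near} if it lies in $[x_{i_0}-w,\ x_{i_0}+\ell+w)$, and {\it far} otherwise. A half-open interval of length $w$ contains at most $w$ nodes. The number $n$ of near nodes is therefore at most $(M+2)w$.

Wrap the near nodes onto the circle $\mathbb R/\ell\mathbb Z$ and apply the theorem with $f(r)=(2r)^{-\alpha}$. For equally spaced points, the potential midway between two neighbors is at most $2(n/\ell)^\alpha K_N$. Hence some $c\in[x_{i_0},x_{i_0}+\ell)$ has potential on the circle at most $2(1+2/M)^\alpha K_N$. This potential is finite, so $c$ is not a node. Wrapping does not increase distances, so the same number bounds the contribution of the near nodes to $V(c)$.

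On each side of $c$, order the far nodes outwards and divide them into successive groups of $w$, the last possibly incomplete. The first group is at distance at least $w$ from $c$. By (\ref{dens}), the $l$th group is at distance at least $lw$. Altogether,
\begin{equation}
V(c)\le2\Big(1+\frac2M\Big)^\alpha K_N+w^{1-\alpha}\sum_{1\le l\le N/w+1}l^{-\alpha}=\big(2+o(1)\big)K_N.
\end{equation}
Here the last term before the equality sign is $o(1)$ for $\alpha>1$, and is $O(\ln(N/w))=o(\ln N)$ for $\alpha=1$.

Finally, $x_{i_0}<c<x_{i_0+\ell}$, so there are at least $i_0$ nodes on each side of $c$. Statement 3 gives
$$T\ge\frac{2\pi i_0}{V(c)}\ge\big(1-o(1)\big)\frac{\pi N}{2K_N},$$
uniformly over the chains. Statement 4 is proved.

We note three consequences.

\noindent
(i) For dipoles,
\begin{equation}\label{dip}
T_w(N)\sim\frac{4\pi N}{7\zeta(3)}\approx1.493\,N.
\end{equation}
If the remote couplings are dropped, the block $C$ has the single nonzero element $b_k$. One of the $w$ central gaps is at least one, so (\ref{flux}) gives $T\ge(1-o(1))\pi N/2$. The NN chain of ref.~\cite{CDEL} attains this value. Thus the remote dipolar couplings shorten the optimal time by exactly the factor $7\zeta(3)/8\approx1.052$ in the limit of long chains.

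\noindent
(ii) For $\alpha=1$ we get $T_w(N)\sim\pi N/\ln N$. By (\ref{lower1}), this is also an asymptotic lower bound at unit minimal distance. The behavior $N^{4/5}$ observed for $N\le100$ in ref.~\cite{NDS} therefore cannot persist for large $N$.

\noindent
(iii) For $\alpha=2$, formula (\ref{sharp}) gives $4N/\pi$, which can be checked on the Hermite chain \cite{ABCOP,Frahm}. That chain has unit level spacing, so $T=2\pi$. Its smallest gaps are asymptotic to $\pi/\sqrt{2N}$, and rescaling them to one gives $T\sim4N/\pi$.

\subsection{Comparison with the ten-node results}

In ref.~\cite{FKZ} the inner nodes are called useful if $T$ is less than $\tau_2=\pi L^3$, the transfer time between two isolated dipoles at distance $L$. The ratio $T/\tau_2$ is invariant under rescaling. Take a dipolar chain with the alternating spectrum (\ref{equi}), rescale it to $L=N-1$, and use (\ref{upperw}) with $w=N-1$. The term $m=1$ gives $\kappa_w\ge(N-1)/N$. Hence
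\begin{equation}\label{ratio}
\frac{T}{\tau_2}\le\frac{N}{2(N-1)^3}.
\end{equation}
The inner nodes of these chains are thus useful for every $N\ge3$ and for both Hamiltonians.

The case $N=10$ is shown in Table~\ref{tab}. The gain is obtained by choosing all the gaps and Larmor frequencies, whereas WEBM and ELFM modify only the ends.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
Method & Hamiltonian & $P(T)$ & $T/\tau_2$\\\hline
WEBM \cite{FKZ} & XY & 0.976 & 0.041\\
WEBM \cite{FKZ} & XXZ & 0.995 & 1.262\\
ELFM \cite{FKZ} & XY & 0.985 & 0.319\\
ELFM \cite{FKZ} & XXZ & 0.971 & 0.144\\\hline
Eq.~(\ref{ratio}) & XY or XXZ & 1 & $\le5/729<0.0069$\\\hline
\end{tabular}
\caption{Ten-node dipolar chains with all node interactions. The first four rows are numerical results quoted from ref.~\cite{FKZ}; the last row is a proved bound.}
\label{tab}
\end{table}

\section{Conclusions}
\label{concl}

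We have obtained the following results for chains with all node interactions.

\noindent
1. For any power-law interaction, every simple spectrum is the alternating spectrum of some symmetric chain. Consequently, XY and XXZ chains with PST exist for every $N$, with $T\le\pi(N-1)$ at unit minimal distance. For dipoles the Larmor frequencies are bounded, and the transfer time has the optimal order $L$.

\noindent
2. For the dipolar XY Hamiltonian, PST in linear time is possible with zero Larmor frequencies in a zigzag chain.

\noindent
3. At unit peak density, the shortest mirror inversion time is asymptotic to $\pi N/(2K_N)$ for every $\alpha\ge1$, and chains with an equidistant spectrum attain it.

The existence proof gives neither closed formulas for the parameters nor their uniqueness. For a particular $N$ they can be sought with the algorithms of refs.~\cite{Kay,NDS}, and any solution with the alternating spectrum (\ref{equi}) obeys the bounds above. If the single smallest gap is fixed instead of the peak density, the optimal constant for $\alpha=3$ remains undetermined: the bounds (\ref{upper1}) and (\ref{lower1}) differ asymptotically by the factor $7\zeta(3)/4\approx2.1$.

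\end{document}
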